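\documentclass[a4paper,10pt]{amsart}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{{\mathrm{Lip}}_0}
\newcommand{\co}{\operatorname{co}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Mol}{\operatorname{Mol}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title[A metric proof of the Bishop--Phelps--Bollob\'as theorem for Lipschitz maps]{A metric proof of the Bishop--Phelps--Bollob\'as theorem\\ for Lipschitz maps}
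\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Lipschitz map; strong norm attainment; Bishop--Phelps--Bollob\'as property; Gromov product; Ekeland's variational principle}
\subjclass[2020]{Primary 46B04; Secondary 26A16, 46B20, 54E50}

\begin{abstract}
Chiclana and Mart\'in proved that if $M$ is a complete, uniformly Gromov concave metric space, then $(M,Y)$ has the Lipschitz Bishop--Phelps--Bollob\'as property for every Banach space $Y$. We give a short, self-contained proof. Ekeland's principle on $M\times M$ selects the new pair of points, and adding a multiple of the difference of the distances to these two points produces the new map. No Lipschitz-free spaces, duality or density theorems are used. The proof gives the modulus $c\varepsilon^2/4$, where $c$ is the concavity constant, and the exponent $2$ is optimal. We also shorten the proof of the companion result on finite metric spaces.
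\end{abstract}

\maketitle

\thispagestyle{plain}

\section{Introduction}

In this note metric spaces are complete and Banach spaces are real. Let $M$ be a metric space with a base point $0$ and let $Y$ be a Banach space. The Lipschitz maps $F\colon M\longrightarrow Y$ with $F(0)=0$ form a Banach space $\Lip(M,Y)$ under the norm
\[
\|F\|_L=\sup\left\{\frac{\|F(x)-F(y)\|}{d(x,y)}\colon x,y\in M,\ x\neq y\right\}.
\]
When the supremum is a maximum, $F$ is said to \emph{strongly attain its norm}.

By the Bishop--Phelps theorem \cite{BP}, norm-attaining functionals are dense in the dual of any Banach space. Bollob\'as \cite{Bol} showed that a functional and a point where it nearly attains its norm can be approximated together. The corresponding questions for operators go back to \cite{Lin} and \cite{AAGM}. For Lipschitz maps, density of the strongly norm-attaining ones already fails in $\Lip([0,1],\R)$ \cite{KMS}, and sufficient conditions for it can be found in \cite{CCGMR,GPPR} and, more recently, in \cite{CJ}. Chiclana and Mart\'in introduced the following analogue of Bollob\'as' statement.

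\begin{definition}[{\cite[Definition 1.1]{CM}}]\label{def:lipbpb}
The pair $(M,Y)$ has the \emph{Lip-BPB property} if to each $\varepsilon>0$ there corresponds $\eta(\varepsilon)>0$ for which the following holds. Whenever $F\in\Lip(M,Y)$ and distinct points $p,q\in M$ satisfy
\[
\|F\|_L=1,\qquad \|F(p)-F(q)\|>\bigl(1-\eta(\varepsilon)\bigr)d(p,q),
\]
one can find $G\in\Lip(M,Y)$ and distinct points $r,s\in M$ with
\[
\frac{\|G(r)-G(s)\|}{d(r,s)}=\|G\|_L=1,\qquad \|G-F\|_L<\varepsilon,\qquad \frac{d(p,r)+d(q,s)}{d(p,q)}<\varepsilon.
\]
We call such a function $\eta$ a \emph{modulus} for the pair. Only $0<\varepsilon<1$ needs to be considered.
\end{definition}

Their main theorem \cite[Theorem 3.3]{CM} says that $(M,Y)$ has this property for every $Y$ as soon as $M$ is uniformly Gromov concave, a condition on triangles which holds in ultrametric and in H\"older metric spaces. Although hypothesis and conclusion are both metric, the proof in \cite{CM} takes place in the Lipschitz-free space over $M$, and it rests on three results of \cite{CCGMR}. The first says that the molecules of $M$ are uniformly strongly exposed \cite[Proposition 3.6]{CCGMR}; it is a uniform version of \cite[Theorem 5.4]{GPR}. The second is the density of strongly norm-attaining maps \cite[Proposition 3.3]{CCGMR}, which depends on the infinite sequence of perturbations of Lindenstrauss \cite{Lin}. The third converts distances between molecules into distances in $M$ \cite[Lemma 1.3]{CCGMR}.

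Bachir \cite{Ba1,Ba2} later developed a linear variational principle of Deville--Godefroy--Zizler type and derived from it a quantitative Bishop--Phelps--Bollob\'as theorem for uniformly separated subsets of Banach spaces \cite[Section 3]{Ba2}. Applied to the set of molecules, this gives a second route to the theorem. It replaces the density theorem, but one must still prove that the molecules form a closed, uniformly separated set, and then translate back to $M$.

Our aim is a proof that needs none of these results. We apply Ekeland's principle once, to the function $d(x,y)-\|F(x)-F(y)\|$ on $M\times M$. This gives a pair $(r,s)$ at which the slope of $F$ is maximal up to an error term. An identity for Gromov products shows that the slope of $\frac12\bigl(d(\cdot,s)-d(\cdot,r)\bigr)$ falls short of its value at $(r,s)$ by at least a fixed multiple of the same term. Adding the two inequalities cancels the error, and $G$ is given by a closed formula.

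Section \ref{sec:concave} contains this proof, together with explicit moduli for ultrametric and H\"older spaces and an example showing that their order cannot be improved. Section \ref{sec:finite}, which is independent of it, gives a short proof of the other principal result of \cite{CM}, on finite metric spaces.

The individual ideas have well-known sources. Deducing Bishop--Phelps type theorems from Ekeland's principle \cite{Eke} is classical, see \cite[Chapter 3]{Phe}, and Bachir's work is the closest use of a variational principle in the present setting that we know. Perturbing by a rank-one multiple of an exposing functional comes from \cite{Lin} and is also a step in \cite{CM}. Peaking Lipschitz functions are due to Weaver \cite{Wea}, and their relation to the Gromov product was found in \cite{GPR}. The difference of two distance functions is, of course, a standard test function. What we believe to be new is the direct argument on $M\times M$, in which the two estimates match exactly.

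\section{Uniformly Gromov concave metric spaces}\label{sec:concave}

For points $x,y,z$ of a metric space, the \emph{Gromov product} is
\[
(x,y)_z=\tfrac12\bigl(d(x,z)+d(y,z)-d(x,y)\bigr).
\]

\begin{definition}[{\cite[Definition 3.1]{CM}}]
A metric space $M$ is \emph{uniformly Gromov concave} if, for some $\varepsilon_0>0$, all triples of distinct points satisfy $(x,y)_z>\varepsilon_0\min\{d(x,z),d(y,z)\}$.
\end{definition}

In that case, with $c=\min\{\varepsilon_0,1\}$,
\begin{equation}\label{eq:concave}
(x,y)_z\geq c\min\{d(x,z),d(y,z)\}\qquad\text{for all } x,y,z\in M.
\end{equation}
Indeed, both sides vanish if $z\in\{x,y\}$, and $(x,x)_z=d(x,z)$. Hence the next statement contains \cite[Theorem 3.3]{CM}.

\begin{theorem}\label{thm:main}
Let $M$ be a complete pointed metric space satisfying \eqref{eq:concave} with $0<c\leq1$. Then, for every Banach space $Y$, the pair $(M,Y)$ has the Lip-BPB property with modulus $\eta(\varepsilon)=c\varepsilon^2/4$, $0<\varepsilon<1$.
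\end{theorem}

Our only tool is Ekeland's principle for continuous functions. We include its usual proof so that nothing has to be quoted.

\begin{lemma}[Ekeland \cite{Eke}]\label{lem:ekeland}
Let $(X,\rho)$ be a complete metric space, let $\Phi\colon X\longrightarrow[0,\infty)$ be continuous, and let $u_0\in X$ and $\kappa>0$. Then there is $u\in X$ such that
\[
\Phi(u)+\kappa\rho(u,u_0)\leq\Phi(u_0)\qquad\text{and}\qquad \Phi(u)\leq\Phi(w)+\kappa\rho(w,u)\quad\text{for all } w\in X.
\]
\end{lemma}

\begin{proof}
The set $S(u)=\{w\in X\colon\Phi(w)+\kappa\rho(w,u)\leq\Phi(u)\}$ is closed and contains $u$, and $S(w)\subseteq S(u)$ whenever $w\in S(u)$. Choose inductively $u_{n+1}\in S(u_n)$ with $\Phi(u_{n+1})\leq\inf_{S(u_n)}\Phi+2^{-n}$. Every $w\in S(u_{n+1})$ satisfies $\kappa\rho(w,u_{n+1})\leq\Phi(u_{n+1})-\Phi(w)\leq2^{-n}$, so the nested closed sets $S(u_n)$ shrink to a single point $u$. Then $u\in S(u_0)$ and $S(u)=\{u\}$, which give the two inequalities.
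\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $0<\varepsilon<1$ and put $t=\varepsilon/2$ and $\kappa=ct/2$, so that $\eta(\varepsilon)=\kappa\varepsilon$. Let $F$, $p$, $q$ be as in Definition \ref{def:lipbpb}.

\smallskip
\noindent\emph{The new pair.} The function
\[
\Phi(x,y)=d(x,y)-\|F(x)-F(y)\|
\]
is continuous and non-negative on $M\times M$, which is complete under the sum metric. Lemma \ref{lem:ekeland}, started at $(p,q)$, gives $(r,s)$ with
\begin{gather}
\Phi(r,s)+\kappa\bigl(d(p,r)+d(q,s)\bigr)\leq\Phi(p,q)<\kappa\varepsilon\, d(p,q),\label{eq:near}\\
\Phi(r,s)\leq\Phi(x,y)+\kappa\bigl(d(x,r)+d(y,s)\bigr)\qquad\text{for all } x,y\in M.\label{eq:min}
\end{gather}
By \eqref{eq:near} we have $d(p,r)+d(q,s)<\varepsilon\, d(p,q)$, as required, and also
\[
0\leq\Phi(r,s)<\kappa\bigl(d(p,q)-d(p,r)-d(q,s)\bigr)\leq\kappa\, d(r,s).
\]
Thus $r\neq s$ and $\Phi(r,s)=a\,d(r,s)$ with $0\leq a<\kappa<t$. In other words, $F(r)-F(s)=(1-a)\,d(r,s)\,v$ for a unit vector $v\in Y$.

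\smallskip
\noindent\emph{Two inequalities.} For $x,y\in M$ write $\mu=\min\{d(x,y),\,d(x,r)+d(y,s)\}$. First,
\begin{equation}\label{eq:F}
\|F(x)-F(y)\|\leq(1-a)\,d(x,y)+2\kappa\mu.
\end{equation}
This says that $a\,d(x,y)\leq\Phi(x,y)+2\kappa\mu$, which is clear if $\mu=d(x,y)$. If $\mu=d(x,r)+d(y,s)$, the triangle inequality and \eqref{eq:min} give
\[
a\,d(x,y)\leq a\,d(r,s)+a\mu=\Phi(r,s)+a\mu\leq\Phi(x,y)+2\kappa\mu.
\]
Second, the $1$-Lipschitz function $g(z)=\frac12\bigl(d(z,s)-d(z,r)\bigr)$ satisfies $g(r)-g(s)=d(r,s)$ and
\begin{equation}\label{eq:g}
g(x)-g(y)=d(x,y)-(y,r)_x-(x,s)_y\leq d(x,y)-c\mu.
\end{equation}
The equality is seen by expanding the two Gromov products. The inequality holds because, by \eqref{eq:concave}, their sum is at least $c\min\{d(x,y),d(x,r)\}+c\min\{d(x,y),d(y,s)\}\geq c\mu$.

\smallskip
\noindent\emph{The new map.} Put $\lambda=1-a+t$, so that $1<\lambda\leq1+t$, and define $G\in\Lip(M,Y)$ by
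\[
G(z)=\frac1\lambda\Bigl(F(z)+t\bigl(g(z)-g(0)\bigr)v\Bigr).
\]
Then $G(r)-G(s)=d(r,s)\,v$. Given two points of $M$, name them $x,y$ so that $g(x)\geq g(y)$. Since $2\kappa=ct$, the terms in $\mu$ from \eqref{eq:F} and \eqref{eq:g} cancel:
\[
\lambda\|G(x)-G(y)\|\leq\|F(x)-F(y)\|+t\bigl(g(x)-g(y)\bigr)\leq\lambda\,d(x,y).
\]
So $\|G\|_L=1$, and the norm is attained at $(r,s)$. Finally, $\|G-F\|_L\leq\bigl(t+(\lambda-1)\bigr)/\lambda<2t=\varepsilon$.
\end{proof}

\begin{remark}
The map $\lambda G-F$ takes its values in a line. Hence, if the difference quotients of $F$ form a relatively compact set, so do those of $G$. The version of the theorem for Lipschitz compact maps in \cite[Section 4]{CM} therefore needs no separate argument.
\end{remark}

The main examples of \cite{CM} now come with explicit moduli.

\begin{corollary}\label{cor:moduli}
Let $M$ be a complete pointed metric space and let $Y$ be a Banach space.
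\begin{enumerate}
\item[(a)] If $M$ is ultrametric, then $(M,Y)$ has the Lip-BPB property with modulus $\varepsilon^2/8$.
\item[(b)] If $M$ is a H\"older metric space, that is, $d=\rho^\theta$ for a metric $\rho$ and some $0<\theta<1$, then $(M,Y)$ has the Lip-BPB property with modulus $(2-2^\theta)\varepsilon^2/8$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a), the inequality $d(x,y)\leq\max\{d(x,z),d(y,z)\}$ is \eqref{eq:concave} with $c=1/2$. In (b), suppose that $\alpha=\rho(x,z)\leq\beta=\rho(y,z)$. The increments of a concave function decrease, so
\[
d(x,y)-\beta^\theta\leq(\alpha+\beta)^\theta-\beta^\theta\leq(2\alpha)^\theta-\alpha^\theta.
\]
Hence $2(x,y)_z\geq(2-2^\theta)\alpha^\theta$, which is \eqref{eq:concave} with $c=(2-2^\theta)/2$.
\end{proof}

The exponent $2$ cannot be lowered, even for scalar functions on an ultrametric space.

\begin{example}
Let $M=[0,1]$ with $d(x,y)=\max\{x,y\}$ for $x\neq y$. Then $M$ is a complete ultrametric space, and every modulus for $(M,\R)$ satisfies $\eta(\varepsilon)\leq\varepsilon^2$ for $0<\varepsilon<1$.
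\end{example}

\begin{proof}
The ultrametric inequality is immediate, and a Cauchy sequence is either eventually constant or convergent to $0$. Define $F(\varepsilon)=\varepsilon^2$, $F(1)=\varepsilon^2-1$, and $F=0$ elsewhere. Then $\|F\|_L=1$ and $|F(0)-F(1)|=(1-\varepsilon^2)\,d(0,1)$. If $\eta(\varepsilon)>\varepsilon^2$, Definition \ref{def:lipbpb} applies to $(p,q)=(0,1)$ and yields $G$, $r$, $s$.

From $d(0,r)+d(1,s)<\varepsilon$ we get $s=1$ and $r<\varepsilon$, so $|G(r)-G(1)|=1$. As $F(r)-F(1)>0$ and $\|G-F\|_L<1$, we must have $G(r)-G(1)=1\geq G(\varepsilon)-G(1)$. Thus $G(\varepsilon)-G(r)\leq0$, whereas $F(\varepsilon)-F(r)=\varepsilon\,d(\varepsilon,r)$. This contradicts $\|G-F\|_L<\varepsilon$.
\end{proof}

\section{Finite metric spaces}\label{sec:finite}

The hypothesis of the remaining result involves the Lipschitz-free space, so we recall what is needed (see \cite{Wea}). For a finite pointed metric space $M$, the space $\F(M)$ is the dual of $\Lip(M,\R)$. Writing $\delta_x$ for evaluation at $x$, its unit ball is the convex hull of the finite set $\Mol(M)$ of \emph{molecules} $m_{x,y}=(\delta_x-\delta_y)/d(x,y)$, $x\neq y$. The formula $\widehat F(\delta_x)=F(x)$ identifies $\Lip(M,Y)$ isometrically with the space of linear operators from $\F(M)$ to $Y$.

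A pair $(X,Y)$ of Banach spaces has the \emph{BPB property} \cite{AAGM} if for each $\varepsilon>0$ there is $\eta>0$ such that, whenever an operator $T\colon X\longrightarrow Y$ and a vector $x$, both of norm one, satisfy $\|Tx\|>1-\eta$, there are an operator $S$ and a vector $\xi$, both of norm one, with $\|S\xi\|=1$, $\|S-T\|<\varepsilon$ and $\|\xi-x\|<\varepsilon$.

\begin{theorem}[{\cite[Theorem 2.1]{CM}}]
If $M$ is finite and $(\F(M),Y)$ has the BPB property, then $(M,Y)$ has the Lip-BPB property.
\end{theorem}

As in \cite{CM}, we show that the pair of points need not move. The argument there goes through Schachermayer's property $\alpha$; we use only that there are finitely many molecules.

\begin{proof}
There are finitely many numbers $\dist(m,\co A)$ with $m\in\Mol(M)$ and $\emptyset\neq A\subseteq\Mol(M)$. It suffices to consider $\varepsilon>0$ smaller than all the non-zero ones. Take $\eta$ from the BPB property, let $F$, $p$, $q$ be as in Definition \ref{def:lipbpb}, and write $m=m_{p,q}$. We obtain $\widehat G$ and $\xi$ of norm one with $\|\widehat G\xi\|=1$, $\|G-F\|_L<\varepsilon$ and $\|\xi-m\|<\varepsilon$.

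Choose a norm-one functional $y^*$ on $Y$ with $y^*(\widehat G\xi)=1$, and let $A=\{u\in\Mol(M)\colon y^*(\widehat Gu)=1\}$. Since $\xi$ is a convex combination of molecules and $y^*\circ\widehat G\leq1$ on each of them, $\xi\in\co A$. So $\dist(m,\co A)<\varepsilon$, which forces $m\in\co A$. Therefore $y^*(\widehat Gm)=1$, and $G$ attains its norm at $(r,s)=(p,q)$.
\end{proof}

\end{document}
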